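# Short proofs of Bal's uniqueness theorems for power densities and redundant systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal extended Calderón's uniqueness theorem to redundant systems and used it to prove injectivity of the linearized power density problem. We give short, independent proofs of both theorems. The injectivity theorem follows from one integration by parts, with no Carleman estimate or pseudodifferential operator. This proof also removes Bal's unique continuation hypothesis: one measurement suffices, in every dimension. The theorem on redundant systems follows from a scalar first-order estimate and a partial fraction expansion.

## 1. Results

The uniqueness theory of [1] has two principal results: a general theorem on redundant systems (Theorem 3.6) and the injectivity theorem it was designed to prove (Theorem 3.16). We prove both in full. Numbering refers to the arXiv version of [1].

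### 1.1. Power densities

Let $X\subset\mathbb R^d$ be a bounded smooth domain. Let $\gamma\in C^2(\bar X)$ be positive, and let $u_1,\dots,u_J\in C^3(\bar X)$ be real. Assume that $F_j=\nabla u_j\ne0$ on $\bar X$. This is a standing assumption in [1], needed to write down the system. Put
$$L=\nabla\cdot\gamma\nabla,\qquad K_j=2\gamma|F_j|^{-2}F_j\cdot\nabla .$$
The linearizations of $\nabla\cdot\gamma\nabla u_j$ and of the power density $\gamma|\nabla u_j|^2$, in the direction
$$v=(h,w_1,\dots,w_J)=(\delta\gamma,\delta u_1,\dots,\delta u_J),$$
are $\nabla\cdot(hF_j)+Lw_j$ and $|F_j|^2(h+K_jw_j)$. From these Bal forms the operator $\mathcal Av=(a_j,b_j)_{j\le J}$, where
$$a_j=\nabla\cdot(hF_j)+Lw_j,\qquad b_j=L(h+K_jw_j)-K_ja_j. \tag{1}$$
It has order two, because the third derivatives of $w_j$ cancel.

**Theorem A.** *Let $d\ge2$ and $J\ge1$. Suppose that $v\in H^2(X)$ and $v=\partial_\nu v=0$ on $\partial X$. If $\mathcal Av=0$ or $\mathcal A^t\mathcal Av=0$, then $v=0$.*

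Theorem 3.16 of [1] reaches this conclusion under an additional collective unique continuation condition on the forms $2(F_j\cdot\xi)^2/|F_j|^2-|\xi|^2$. That condition is verified there for suitable pairs of measurements when $d=2$ and triples when $d=3$.

### 1.2. Redundant systems

Write $z=(x,t)\in\mathbb R^n\times\mathbb R$, with dual variable $\zeta=(\xi,\tau)$. Put $D=-i\partial$ and $|u|_j=\sum_{|\alpha|\le j}|D^\alpha u|$. For $1\le q\le Q$, let $P_q=p_q(z,D)$, where $p_q$ is a homogeneous polynomial of degree $m$ in $\zeta$ with smooth complex coefficients near $z=0$.

**Condition (C).** For each $\xi_0\in\mathbb S^{n-1}$ there are $q$ and $\varepsilon>0$ such that $p_q(0,0,1)\ne0$ and, for $(z,\xi)$ near $(0,\xi_0)$, the roots of $\tau\mapsto p_q(z,\xi,\tau)$ satisfy:

- (i) real roots are simple, and non-real roots are at most double;
- (ii) distinct roots are at least $\varepsilon$ apart;
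- (iii) non-real roots have $|\operatorname{Im}\tau|\ge\varepsilon$.

By compactness and homogeneity, this is Bal's condition on a finite open cover of the sphere.

**Theorem B.** *Assume (C). Suppose that, near $0$, the function $u$ is in $H^m$, vanishes for $t<0$, and satisfies*
$$\sum_q|P_qu|\le C|u|_{m-1}. \tag{2}$$
*Then $u=0$ near $0$.*

This contains Theorem 3.6 of [1], double roots included, and allows bounded lower-order coefficients.

### 1.3. Earlier proofs and what is new

I know of no proof of either of Bal's theorems other than the one in [1].

Bal obtains injectivity from the theorem on redundant systems, a second Carleman estimate, a theorem on triangular systems, a global continuation argument and an analysis of the roots of the quadratic forms. Section 2 replaces that whole chain by two observations. The system (1) integrates back to a scalar wave equation, and the potential $u_j$ is a global time function for that equation.

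The wave equation itself appears in [1], and the energy method is classical. Bal [2] applied it to the nonlinear problem with one measurement, in the domain of influence of the spacelike boundary and in special global configurations. Montalto and Stefanov [6] used the analogous scalar equation for $\gamma|\nabla u|^p$ with $0<p\le1$. Kuchment and Steinhauer [5] proved generic linearized uniqueness with several measurements.

Bal's proof for redundant systems adapts Nirenberg's version [8] of Calderón's proof [3], and refers to [8] for its main estimates. It passes to $m\times m$ first-order systems, constructs smooth Jordan forms, extends the matrix symbols globally, conjugates by pseudodifferential matrices and absorbs remainders in $H^{-1}$. Section 3 replaces these steps by the scalar identity (8).

The first-order estimate in Lemma 2 is Calderón's, and we prove it here. Dividing by characteristic roots and interpolating is also classical for a single equation; compare [4, §28.1] and [10]. Here the cutoffs and interpolation coefficients go into the symbols before quantization. The decomposition of $D^\alpha u$ is then exact, and each term involves only one root of one equation. No operator has to be factored, and redundancy costs no extra step. The only results quoted in the proof are the boundedness, product and adjoint rules for scalar pseudodifferential operators.

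Section 4 discusses the auxiliary triangular theorem of [1], which needs a correction. Neither main proof uses it.

## 2. Proof of Theorem A

The coefficients are real, so we may take $v$ real. The boundary conditions say that $v\in H^2_0(X)$. If $\mathcal A^t\mathcal Av=0$, pairing with $v$ gives $\|\mathcal Av\|_{L^2}^2=0$. So in either case $a_j=b_j=0$.

Fix $j$ and drop it from the notation. The function $g=h+Kw$ lies in $H^1_0(X)$, and $Lg=0$ by (1). Hence $\int\gamma|\nabla g|^2=0$, so $h=-Kw$. The equation $a=0$ becomes
$$\nabla\cdot(G\nabla w)=0,\qquad G=\gamma\Big(\frac{2FF^T}{|F|^2}-I\Big).$$

Consider the vector field
$$V=2(F\cdot\nabla w)\,G\nabla w-(G\nabla w\cdot\nabla w)\,F .$$
It lies in $W^{1,1}_0(X)$, because $\nabla w\in H_0^1(X)$. Since $G$ is symmetric and $GF=\gamma F$,
$$F\cdot V=2\gamma(F\cdot\nabla w)^2-\gamma\big(2(F\cdot\nabla w)^2-|F|^2|\nabla w|^2\big)=\gamma|F|^2|\nabla w|^2 .$$
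In $\nabla\cdot V$, the two terms $\pm2\,G\nabla w\cdot(\nabla^2w)F$ cancel, and the term containing $\nabla\cdot(G\nabla w)$ vanishes. What remains is
$$\nabla\cdot V=\big(2G\nabla^2u-(F\cdot\nabla)G-(\Delta u)G\big)\nabla w\cdot\nabla w\ \ge\ -C|\nabla w|^2 .$$
As $\nabla u=F$, for every $k>0$ we have
$$0=\int_X\nabla\cdot(e^{ku}V)\ \ge\ \int_Xe^{ku}\big(k\gamma|F|^2-C\big)|\nabla w|^2 .$$
For large $k$ this forces $\nabla w=0$. So $w=0$ and $h=-Kw=0$. This holds for each $j$. ∎

## 3. Proof of Theorem B

### 3.1. The roots

Make Holmgren's change of variables $(x,t)\mapsto(x,t+|x|^2)$. Then $u$ is supported in $\{t\ge|x|^2\}$, and (2) keeps its form with the new principal symbols
$$\tilde p_q(x,t,\xi,\tau)=p_q(x,\,t-|x|^2,\,\xi+2\tau x,\,\tau).$$

**Lemma 1.** *Let $\xi_0$ and $q$ be as in (C). For $z$ near $0$ and $\xi$ in a conic neighbourhood of $\xi_0$,*
$$\tilde p_q=e(z)\prod_j\big(\tau-\lambda_j(z,\xi)\big)^{r_j},\qquad e(z)\ne0 .$$
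*The $\lambda_j$ are distinct, smooth and homogeneous of degree one. Each is either real with $r_j=1$, or satisfies $\pm\operatorname{Im}\lambda_j\ge c|\xi|$, for a fixed sign and some $c>0$, with $r_j\le2$.*

*Proof.* Let $\tau_0$ be a root of $p_q(0,\xi_0,\cdot)$ of multiplicity $r$. It is a simple zero of $\partial_\tau^{r-1}p_q$. By the implicit function theorem, this zero continues as a smooth function $\mu(z,\xi)$, holomorphic in $\xi\in\mathbb C^n$ near $\xi_0$.

For real $\xi$, the $r$ roots of $p_q$ near $\tau_0$ coincide by (ii), so they equal $\mu$. Thus $p_q(z,\xi,\mu)=0$ for real $\xi$, and hence for complex $\xi$ by the identity theorem. Since $r\le2$, it follows that $(\tau-\mu)^r$ divides $p_q$.

Now solve
$$\tau=\mu(x,\,t-|x|^2,\,\xi+2\tau x)$$
for $\tau$ near $\tau_0$. At $x=0$ the right side does not depend on $\tau$, so there is a unique smooth solution $\lambda(z,\xi)$. It is a root of $\tilde p_q$ of multiplicity at least $r$. If $\tau_0$ is real, then $\mu$ is real for real $\xi$ by (iii). The equation can then be solved over $\mathbb R$, so $\lambda$ is real.

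The multiplicities $r$ sum to $m$, so we have found all the roots. Extend them by homogeneity. ∎

Discard the indices with $p_q(0,0,1)=0$. From now on $p_q$ denotes $\tilde p_q$ divided by its coefficient of $\tau^m$, with its other coefficients cut off outside a neighbourhood of $0$. Again $P_q=p_q(z,D)$.

### 3.2. One root

Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $S^j$ be the class of symbols $a(z,\xi)$ with
$$|\partial_z^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^{j-|\beta|},$$
and let $\operatorname{Op}a=a(x,t,D_x)$. For $a\in S^j$ and $b\in S^l$, the following hold uniformly in the parameter $t$ [4, §18.1]:

- $\operatorname{Op}a:H^{s+j}(\mathbb R^n)\to H^s(\mathbb R^n)$ is bounded;
- $\operatorname{Op}a\operatorname{Op}b-\operatorname{Op}(ab)\in\operatorname{Op}S^{j+l-1}$;
- $(\operatorname{Op}a)^*-\operatorname{Op}\bar a\in\operatorname{Op}S^{j-1}$.

In particular, if $a\in S^1$ and $|a|\ge c\langle\xi\rangle$, then composing with $\operatorname{Op}(\langle\xi\rangle/a)$ gives
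$$\|\langle D_x\rangle v\|\le C(\|\operatorname{Op}(a)v\|+\|v\|).$$
Here and below $\|\cdot\|$ is the $L^2$ norm. Call $\lambda\in S^1$ *non-real* if $|\operatorname{Im}\lambda|\ge c\langle\xi\rangle$ for some $c>0$.

Let $T\in(0,1]$ be small and let $k\ge T^{-2}$. Put
$$\phi(t)=\tfrac k2(t-T)^2,\qquad [w]_j=\sum_{|\alpha|\le j}\|e^\phi D^\alpha w\|_{L^2(\mathbb R^n\times(0,T))}.$$
Constants $C$ do not depend on $k$ or $T$. The operators $\operatorname{Op}a$ commute with $e^\phi$.

**Lemma 2.** *Let $\lambda\in S^1$ be real or non-real. For small $T$ and $w\in C_c^\infty((0,T);\mathcal S(\mathbb R^n))$,*
$$[w]_0\le Ck^{-1/2}\,[(D_t-\operatorname{Op}\lambda)w]_0 .$$
*If $\lambda$ is non-real, then also*
$$[w]_1\le CTk^{1/2}\,[(D_t-\operatorname{Op}\lambda)w]_0 .$$

*Proof.* Write $\operatorname{Op}\lambda=A+iB$ with $A$ and $B$ symmetric. Put $v=e^\phi w$, $M=D_t-A$ and $Y=\phi'-B$. Then
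$$f:=e^\phi(D_t-\operatorname{Op}\lambda)w=(M+iY)v,$$
and expanding the square gives
$$\|f\|^2=\|Mv\|^2+\|Yv\|^2+k\|v\|^2-(Rv,v),\qquad R=\partial_tB-i[A,B].$$
If $\lambda$ is real, $B$ and $R$ have order zero. If $\lambda$ is non-real, they have order one and $B$ is elliptic. Since $|\phi'|\le kT$ and $kT\ge1$, in both cases
$$\|Rv\|\le C(\|Bv\|+\|v\|)\le C(\|Yv\|+kT\|v\|).$$
So $|(Rv,v)|\le\frac12\|Yv\|^2+CkT\|v\|^2$, and for small $T$,
$$\|Mv\|+\|Yv\|+k^{1/2}\|v\|\le C\|f\| .$$
This gives the first estimate. If $B$ is elliptic, then $\|\langle D_x\rangle v\|\le C(\|Yv\|+kT\|v\|)$. Since $D_t=M+A$,
$$[w]_1\le C(\|Mv\|+\|Yv\|+kT\|v\|)\le CTk^{1/2}\|f\|.\qquad ∎$$

### 3.3. Partial fractions

**Proposition 3.** *There is a neighbourhood $U$ of $0$ such that, for small $T$, $k\ge T^{-2}$ and $y\in C_c^\infty(U\cap\{0<t<T\})$,*
$$[y]_{m-1}\le CT\sum_q[P_qy]_0 . \tag{3}$$

*Proof.* Let $\Sigma^j$ be the set of polynomials $b=\sum_{l=0}^jb_l\tau^l$ with $b_l\in S^{j-l}$, and put $\operatorname{Op}b=\sum_l\operatorname{Op}(b_l)D_t^l$. Write
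$$N(b)=[\operatorname{Op}(b)y]_0,\qquad E=\sum_q[P_qy]_0+[y]_{m-1}.$$
Then $N(b)\le CE$ for $b\in\Sigma^{m-1}$.

Let $b\in\Sigma^{m-1}$ and $c\in S^0$, and let $\sigma$ be either $\tau$ or an element of $S^1$. By the product rule, and because $p_q$ is monic in $\tau$,
$$\operatorname{Op}\sigma\operatorname{Op}b\equiv\operatorname{Op}(\sigma b),\qquad \operatorname{Op}(c)P_q\equiv\operatorname{Op}(cp_q)\pmod{\operatorname{Op}\Sigma^{m-1}}. \tag{4}$$
Combining (4) with Lemma 2, applied to $w=\operatorname{Op}(b)y$, gives three rules:
$$N(f)\le CE\qquad\text{for } f\in S^0p_q+\Sigma^{m-1}, \tag{5}$$
$$N(b)\le Ck^{-1/2}\big(N((\tau-\lambda)b)+E\big)\qquad\text{for $\lambda$ real or non-real}, \tag{6}$$
$$N(\sigma b)\le CTk^{1/2}\big(N((\tau-\lambda)b)+E\big)\qquad\text{for $\lambda$ non-real}. \tag{7}$$

Cover $\mathbb R^n\setminus0$ by finitely many of the cones $\Gamma_\nu$ from Lemma 1, with associated indices $q(\nu)$. Take a partition of unity $1=\chi_0(\xi)+\sum_\nu\chi_\nu(\xi)$. Here $\chi_0\in C_c^\infty$, and $\chi_\nu\in S^0$ is supported in $|\xi|\ge1$ and in a closed subcone of $\Gamma_\nu$. Let $\theta(z)\in C_c^\infty$ equal $1$ on a neighbourhood $U$ of $0$, with support where the factorizations of Lemma 1 hold.

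Each root $\lambda$ over $\Gamma_\nu$ agrees on $\operatorname{supp}\theta\chi_\nu$ with a real or non-real symbol in $S^1$. Indeed, take
$$\psi\lambda+(1-\psi)\lambda(0,\xi_0)\langle\xi\rangle,$$
where $\xi_0\in\Gamma_\nu$, and $\psi\in S^0$ is a slightly wider cutoff with values in $[0,1]$. We use this extension when applying (6) and (7).

Let $|\alpha|<m$. Over $\Gamma_\nu$, expand $\zeta^\alpha/p_{q(\nu)}$ in partial fractions in $\tau$. The roots are smooth and distinct, so the coefficient of $(\tau-\lambda_j)^{-s}$ is smooth. It is homogeneous of degree $|\alpha|-m+s\le s-1$. Multiplying by $\theta\chi_\nu p_{q(\nu)}$ and summing gives
$$\theta\zeta^\alpha=\theta\chi_0\zeta^\alpha+\sum_{\nu,j}\left(c_{\nu j}\frac{p_{q(\nu)}}{\tau-\lambda_{\nu j}}+c'_{\nu j}\frac{\langle\xi\rangle\,p_{q(\nu)}}{(\tau-\lambda_{\nu j})^2}\right). \tag{8}$$
Here $c_{\nu j},c'_{\nu j}\in S^0$ are supported in $\operatorname{supp}\theta\chi_\nu$, and $c'_{\nu j}=0$ unless the root is double. Every term $b$ on the right lies in $\Sigma^{m-1}$. There are three kinds.

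1. If $b=cp_q/(\tau-\lambda)$, then $(\tau-\lambda)b=cp_q$. By (6) and (5), $N(b)\le Ck^{-1/2}E$.

2. If $b=c\langle\xi\rangle p_q/(\tau-\lambda)^2$, then $\lambda$ is non-real and $(\tau-\lambda)b=\langle\xi\rangle b'$, with $b'$ of the first kind. By (6), (7) and (5),
$$N(b)\le Ck^{-1/2}\cdot Tk^{1/2}E=CTE .$$

3. If $b=\theta\chi_0\zeta^\alpha$, then $\tau b\in\Sigma^{m-1}$ unless $\zeta^\alpha=\tau^{m-1}$. In that case $\tau b-\theta\chi_0p_q\in\Sigma^{m-1}$ for any $q$. By (6) with $\lambda=0$ and (5), $N(b)\le Ck^{-1/2}E$.

Now $D^\alpha y=\operatorname{Op}(\theta\zeta^\alpha)y$ and $k^{-1/2}\le T$. Summing gives $[y]_{m-1}\le CTE$. For small $T$, the term $[y]_{m-1}$ in $E$ is absorbed on the left. ∎

### 3.4. Conclusion

Let $\eta(t)$ be smooth, equal to $1$ for $t\le2T/3$ and to $0$ for $t\ge5T/6$. For small $T$, the function $y=\eta u\in H^m$ has compact support in $\{|x|^2\le t<T\}\subset U$. A small translation in $t$ followed by mollification shows that (3) holds for $y$.

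For $t<2T/3$ we have $y=u$ and can use (2). For $2T/3\le t\le T$ we have $\phi\le kT^2/18$. Therefore
$$[y]_{m-1}\le CT[y]_{m-1}+C_{u,T}\,e^{kT^2/18},$$
with $C_{u,T}$ independent of $k$. Fix $T$ so small that $CT\le\frac12$. Since $\phi\ge kT^2/8$ for $t\le T/2$,
$$\|y\|_{L^2(t<T/2)}\le2C_{u,T}\,e^{kT^2/18-kT^2/8}\longrightarrow0\qquad(k\to\infty).$$
So $u=0$ near $0$. ∎

## 4. Systems with several unknowns

Adding the estimates (3) over the components proves the version of Theorem B with diagonal principal part [1, Theorem A.2]. The same proof also gives the triangular result used in Bal's application.

**Proposition 4.** *Let $(P_q)$ satisfy (C) with simple roots, and let $(P'_q)$ satisfy (C) with simple non-real roots, both families having order $m$. Suppose that $u,u'\in H^m$ vanish for $t<0$ and satisfy, near $0$,*
$$\sum_q|P_qu|\le C(|u|_{m-1}+|u'|_m),\qquad \sum_q|P'_qu'|\le C(|u|_{m-1}+|u'|_{m-1}).$$
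*Then $u$ and $u'$ vanish near $0$. They may be vector-valued, with the operators acting componentwise.*

*Proof.* For simple roots, (8) has no terms of the second kind. So for both families
$$[y]_{m-1}\le Ck^{-1/2}\sum_q[P_qy]_0 . \tag{9}$$
For the primed family, multiply (8) by $\sigma\in\{\xi_1,\dots,\xi_n,\tau\}$. Apply (7) and (5) to the terms of the first kind, and (5) to the term containing $\chi_0$. With (9), this gives
$$[y]_m\le CTk^{1/2}\sum_q[P'_qy]_0 . \tag{10}$$
As in §3.4, put $W=[\eta u]_{m-1}+[\eta u']_{m-1}$, and let $\rho=C_{u,u',T}\,e^{kT^2/18}$ bound the contributions from $t\ge2T/3$. By (10), $[\eta u']_m\le CTk^{1/2}(W+\rho)$. Then (9) gives
$$W\le Ck^{-1/2}\big(W+\rho+[\eta u']_m\big)\le CT(W+\rho).$$
Conclude as in §3.4. ∎

The symbols in Bal's application are real quadratics, which cannot have double non-real roots. Proposition 4 therefore covers that application, with arbitrary bounded lower-order coefficients.

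**A correction.** Theorem 3.7 of [1] asserts more than Proposition 4. Its proof uses Theorem A.3 there, which bounds $[y]_m^2$ by $C(k^{-1}+T^2)\sum_q[P_qy]_0^2$. That bound cannot hold for small $k^{-1}+T^2$, because $[P_qy]_0\le C[y]_m$. Estimate (10) is the valid substitute.

The part of Theorem 3.7 about triangular systems of arbitrary size is false. Put $Z=\partial_t-i\partial_x$. Pliś [9] (see also the introduction of [7]) constructed an equation in $\mathbb R^2$ of the form
$$Z^pu=\sum_{a+b<p}c_{ab}\,\partial_x^aZ^bu,$$
with smooth coefficients and a smooth solution satisfying $0\in\operatorname{supp}u\subset\{t\ge0\}$. The functions $u_{ab}=\partial_x^aZ^bu$, for $a+b<p$, satisfy
$$Zu_{ab}=\partial_xu_{a-1,b+1}\ \ (a\ge1),\qquad Zu_{0b}=u_{0,b+1}\ \ (b<p-1),\qquad Zu_{0,p-1}=\sum c_{ab}u_{ab}.$$
Ordered by increasing $b$, this system has upper triangular principal part. Every diagonal entry is $Z$, whose only root is simple and non-real, yet uniqueness fails.

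I make no claim about the $2\times2$ case of Theorem 3.7 in which the first block has double roots. Theorems A and B are unaffected.
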